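\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{Thm}{Theorem}
\newtheorem{Lemma}[Thm]{Lemma}
\newtheorem{Def}[Thm]{Definition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dom}{dom}

\begin{document}

\title{All finite-phase solutions to the ultradiscrete KP hierarchy}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine all solutions of the ultradiscrete KP hierarchy that depend continuously on finitely many phases and arbitrarily on two background variables. Up to a linear term, they are the Legendre-type transforms of lattice functions that are concave in both senses of discrete convex analysis. Nakata's recursive solutions are a special case. We show that the ordering of his parameters is necessary for the $N$-soliton formula, and that every tropical polynomial solution is the limit of a totally nonnegative Casoratian. As an application, we classify the solutions that reduce to the Box and Ball system with Carrier.
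\end{abstract}

\section{Introduction}

This paper asks which solutions of soliton or quasi-periodic type the KP hierarchy has after ultradiscretization.

For the KP hierarchy itself the answer is known. Its $\tau$-functions are the points of a Grassmannian \cite{Sato}, its finite-dimensional orbits are Jacobians of possibly singular curves \cite{Mulase}, and its regular line solitons come from totally nonnegative matrices \cite{KW}. In Miwa's variables the hierarchy becomes a system of three-term difference equations, with one variable for each value of the lattice parameter \cite{Miwa,OHTI}.

Ultradiscretization \cite{TTMS} turns these equations into max-plus equations, whose reductions include the Box and Ball system \cite{TS} and its version with a carrier (BBSC) \cite{TM}. The classification theorems do not pass to the limit, because a max-plus solution is not known in advance to come from a classical solution of the same kind.

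Several families of solutions have been constructed. Nakata \cite{N10,N13} proved that the recursion
\begin{equation}\label{rec}
T^{(N)}=\max\bigl(T^{(N-1)},\ \eta_N+T^{(N-1)}_{n-1,n'-1}\bigr)
\end{equation}
solves the non-autonomous hierarchy if the soliton parameters $P_i$ and $Q_i$ both increase with $i$. It may be started from zero or from a ``background'' depending on two variables. Other families are given by permanents \cite{Nagai}, by resonant solutions of the two-dimensional Toda lattice \cite{MB}, and by theta functions through the tropical Fay identity \cite{II,George}. For the ultradiscrete KdV equation, Nakata used discrete convex analysis to treat maxima of quadratic functions \cite{Nquad}, and the Cauchy problem has been solved by Darboux transformations \cite{NGW}. We know of no earlier converse theorem for the ultradiscrete KP hierarchy.

We prove such a theorem. In section 2 we attach a function $T_\gamma$ to a family of coefficients $\gamma$ and find the exact condition for it to be a solution. In section 3 we show that, up to a linear term, every solution with finitely many phases has this form. We assume no convexity, piecewise linearity or dispersion relation; all three follow from the equations. We then recover and extend (\ref{rec}) and its backgrounds, and classify the soliton solutions. Finally we apply the result to the BBSC.

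\section{Finite-phase solutions to the ultradiscrete KP hierarchy}

Take integer variables $n$, $n'$, $k_S$ $(S>0)$ and $l_R$ $(R>0)$, only finitely many of them nonzero. Let $\chi_{ab}$ be the indicator of the interval $(a,b)$, and put $\chi_{ba}=-\chi_{ab}$. We record all the variables in one function on $\R$,
\[
h=n\chi_{-\infty,0}+\sum_S k_S\chi_{-S,0}+n'\chi_{0,\infty}+\sum_R l_R\chi_{0,R}.
\]
Then $h$ runs over the group $\mathcal H$ of integer-valued step functions with finitely many jumps. Functions that agree almost everywhere are identified, and $\|\cdot\|$ is the $L^2$ norm. We write
\[
x=h(0-)=n+\sum k_S,\qquad y=h(0+)=n'+\sum l_R .
\]
These are the background variables of \cite{N13}. The phase of a soliton with parameters $P,Q$ is, up to a constant,
\[
nP+\sum k_S\min(S,P)+n'Q+\sum l_R\min(R,Q)=\int_{-P}^{Q}h .
\]

\begin{Def}
A function $T:\mathcal H\to\R$ solves the ultradiscrete KP hierarchy if
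\begin{multline}\label{H}
T(h+\chi_{bc})+T(h+\chi_{ad})\\
=\max\bigl(T(h)+T(h+\chi_{ad}+\chi_{bc})-(c-b),\ T(h+\chi_{ac})+T(h+\chi_{bd})\bigr)
\end{multline}
for all $h\in\mathcal H$ and $-\infty\le a<b<c<d\le\infty$. It is called finite-phase if
\begin{equation}\label{fp}
T(h)=\Phi(x,y;\xi(h)),\qquad \xi(h)=\int wh,
\end{equation}
where $w\in L^1(\R,\R^g)$ and each $\Phi(x,y;\cdot)$ is continuous on $\R^g$.
\end{Def}

With $\alpha_s=e^{s/\eps}$ and $\tau=e^{T/\eps}$, equation (\ref{H}) is the limit as $\eps\to+0$ of the general three-term equation of the discrete KP hierarchy,
\begin{multline}\label{dKP}
(\alpha_c-\alpha_a)(\alpha_d-\alpha_b)\,\tau(h+\chi_{bc})\tau(h+\chi_{ad})\\
=(\alpha_b-\alpha_a)(\alpha_d-\alpha_c)\,\tau(h)\tau(h+\chi_{ad}+\chi_{bc})\\
+(\alpha_d-\alpha_a)(\alpha_c-\alpha_b)\,\tau(h+\chi_{ac})\tau(h+\chi_{bd}).
\end{multline}
The case $(a,b,c,d)=(-S,0,R',R)$ of (\ref{H}) is the ultradiscrete KP equation of \cite{N13} for the variables $(k;l,m)$, and the case $c=0$ is its mirror image. The cases $a=0$ and $d=0$ are the equations for three variables of one type, which are not treated there. The second equation of \cite{N13} is the case $(-S,0,R',R)$ of
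\begin{multline}\label{H2}
T(h+\chi_{bc})+T(h-1+\chi_{ad})=\max\bigl(T(h)+T(h-1+\chi_{ad}+\chi_{bc}),\\
T(h+\chi_{bd})+T(h-1+\chi_{ac})-(d-c),\\
T(h+\chi_{ac})+T(h-1+\chi_{bd})-(b-a)\bigr).
\end{multline}
A non-autonomous variable adds $\chi_{0,R(l)}$ to $h$ at its $l$-th step, so the non-autonomous equations are included. For finite-phase solutions the case $R=R'$ follows by continuity.

We next describe the coefficients. Let $\Gamma\subset\R$ be a finite set containing $0$. Let $V_\Gamma$ be the lattice of triples $v=(x,y,u)$, where $x,y\in\Z$ and $u\in\mathcal H$ has compact support and jumps only in $\Gamma$. The \emph{nodes} are the points of $\Gamma$ together with two symbols $0^-$ and $0^+$, placed just before and just after $0$. We regard $v$ as a vector with one entry for each cell between consecutive nodes: $x$ on $(0^-,0)$, $y$ on $(0,0^+)$, and the values of $u$ on the other cells. Outside the extreme nodes $v$ is zero.

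Let $\partial_av$ be the jump of $v$ at the node $a$; for example, $\partial_0v=y-x$. For nodes $a\neq b$, let $\chi_{ab}\in V_\Gamma$ be the vector whose only jumps are $+1$ at $a$ and $-1$ at $b$, and let $\chi_{aa}=0$. This agrees with the earlier notation if a compactly supported $h$ is identified with $(h(0-),h(0+),h)$. A \emph{slab} is a set $\{v: y-x\in\{r,r+1\}\}$ with $r\in\Z$. A function restricted to a set is given the value $-\infty$ outside it, and $\dom f=\{f>-\infty\}$.

\begin{Def}
A function $f:V_\Gamma\to\R\cup\{-\infty\}$ with nonempty domain is doubly concave if the following hold for all $v,v'\in\dom f$.
\begin{itemize}
\item[(M)] If $\partial_av<\partial_av'$, there is a node $b$ with $\partial_bv>\partial_bv'$ and
\[ f(v)+f(v')\le f(v+\chi_{ab})+f(v'-\chi_{ab}).\]
\item[(L)] With entrywise rounding, $f(v)+f(v')\le f(\lfloor\frac{v+v'}2\rfloor)+f(\lceil\frac{v+v'}2\rceil)$.
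\end{itemize}
A function $\gamma:V_\Gamma\to\R\cup\{-\infty\}$ is admissible if its restriction to every slab is doubly concave and every pair $(x,y)$ occurs in $\dom\gamma$.
\end{Def}

For any $\gamma:V_\Gamma\to\R\cup\{-\infty\}$ we put
\begin{equation}\label{Tg}
T_\gamma(h)=\sup_u\Bigl(\gamma(x,y,u)+\int uh-\tfrac12\|u\|^2\Bigr).
\end{equation}

\begin{Thm}\label{main}\leavevmode
\begin{itemize}
\item[(i)] If $\gamma$ is admissible, the supremum in (\ref{Tg}) is attained and $T_\gamma$ is a finite-phase solution of (\ref{H}). It also satisfies (\ref{H2}) for all real $a<b<c<d$.
\item[(ii)] If $T_\gamma$ is a real-valued solution of (\ref{H}), then $\gamma$ is admissible, and
\begin{equation}\label{inv}
\gamma(x,y,u)=\tfrac12\|u\|^2+\inf\Bigl\{T_\gamma(h)-\int uh\ :\ h(0-)=x,\ h(0+)=y\Bigr\}.
\end{equation}
\item[(iii)] Every finite-phase solution of (\ref{H}) equals $\int w_0h+T_\gamma(h)$ for some $w_0\in L^1(\R)$, some finite $\Gamma$ and some admissible $\gamma$.
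\end{itemize}
\end{Thm}

The linear term $\int w_0h$ cancels from the equations, so the theorem lists all finite-phase solutions.

In Murota's terminology \cite{Murota}, (M) is M-concavity in the jumps and (L) is L$^\natural$-concavity in the entries. Polytopes with the two corresponding properties are the polypositroids of Lam and Postnikov \cite{LP}. Both conditions are unaffected by adding an affine function. We use three known facts.
\begin{itemize}
\item[(D1)] Condition (M) follows from two weaker ones \cite[Theorems 4.3 and 6.4]{Murota}. The first is that, for $v,v',a$ as in (M), some $b$ with $\partial_bv>\partial_bv'$ has $v+\chi_{ab}\in\dom f$. The second is that, whenever $\sum_a|\partial_a(v-v')|=4$, the inequality in (M) holds for some such pair $a,b$.
\item[(D2)] A sum of concave functions of single entries of $v$ satisfies (M), since the entries are nested partial sums of the jumps \cite[section 6.3]{Murota}. If $f_1$ and $f_2$ satisfy (M), so does their convolution $v\mapsto\sup_p(f_1(p)+f_2(v-p))$, provided it is never $+\infty$ \cite[Theorem 6.13]{Murota}.
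\item[(D3)] Let $\one=(1,\dots,1)$. A function $f$ on $\Z^M$ satisfies (L) if and only if $(t,v)\mapsto f(v-t\one)$ is supermodular on $\Z^{1+M}$. In that case $\hat f(m)=\int_0^1f(\lfloor m+\theta\one\rfloor)\,d\theta$ is a concave extension of $f$ to $\R^M$ \cite[chapter 7]{Murota}.
\end{itemize}
The function $\hat f$ is locally polyhedral. Hence it is the infimum of its affine majorants, and one of them touches it at any given point where it is finite.

The proof of the theorem needs three lemmas. The first relates double concavity to the tropical Pl\"ucker relation
\begin{multline}\label{P}
f(v+\chi_{bc})+f(v+\chi_{ad})\\
=\max\bigl(f(v)+f(v+\chi_{ad}+\chi_{bc}),\ f(v+\chi_{ac})+f(v+\chi_{bd})\bigr).
\end{multline}
Closely related links between this relation and concavity are in \cite{DKK,ALS}. By the parallelogram law,
\begin{equation}\label{gauge}
\text{(\ref{H}) for $T$ is (\ref{P}) for } T(h)-\tfrac12\|h\|^2,
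\end{equation}
when $h$ has compact support and $a,d$ are finite.

\begin{Lemma}\label{local}
(a) A doubly concave function satisfies (\ref{P}) for all nodes $a\le b\le c\le d$.

(b) Suppose that $f:V_\Gamma\to\R$ satisfies (\ref{P}) for all nodes $a\le b\le c\le d$ among which $0$ occurs at most once. Then $f$ is admissible.
\end{Lemma}

\begin{proof}
(a) The three pairs in (\ref{P}) have the same midpoint, and the left pair consists of its floor and ceiling. So (L) gives ``$\ge$''. If the nodes are distinct, (M) for the left pair at the node $a$ gives ``$\le$''. If two nodes coincide, the left pair is one of the pairs on the right.

(b) Up to a common vector, the jumps of the three pairs in (\ref{P}) are given by the three ways to split $a,b,c,d$ into two groups of two. Hence any pair with $\sum_a|\partial_a(v-v')|=4$ and its two exchanges are the three pairs of an instance of (\ref{P}). For a pair in a slab, this instance contains the node $0$ at most once. The largest of the three sums in (\ref{P}) occurs twice, which gives the second condition of (D1). A slab clearly satisfies the first. This proves (M).

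In a slab the pairs $(x,y)$ form a chain, in which each step raises $x$ or $y$ by one. So $f(v-t\one)$ is defined on a product of chains, and it is enough to check supermodularity for unit steps in two different factors. For the entries on cells $(a,b)$ and $(c,d)$, the inequality says that the left side of (\ref{P}) is at least the second term on the right. Here $b=c=0$ does not occur. For $t$ and the entry on $(b,c)$, it says the same of the first term, with $a,d$ the extreme nodes. Now (D3) gives (L).
\end{proof}

In (\ref{fp}) we may, and always do, take the components of $w$ linearly independent. For $z\in\R^g$ and any bounded, integrable, integer-valued $u$, put
\[
T^z(h)=\Phi(x,y;z+\xi(h)),\qquad F_z(x,y,u)=\Phi(x,y;z+\xi(u))-\tfrac12\|u\|^2 .
\]

\begin{Lemma}\label{shift}
The vectors $\xi(\chi_{ab})$ with $a<b$ real and $0\notin[a,b]$ generate a dense subgroup of $\R^g$. If $T$ solves (\ref{H}), then every $T^z$ solves (\ref{H}), and every $F_z$ is admissible on every $V_\Gamma$.
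\end{Lemma}

\begin{proof}
Shrinking $(a,b)$ joins each generator to $0$. The closure of the subgroup is therefore connected, and so is a linear subspace. A vector $\lambda$ orthogonal to it has $\lambda\cdot w=0$, whence $\lambda=0$. For $z$ in the subgroup, $T^z$ is a translate of $T$. By continuity, all $T^z$ are solutions.

Take $v=(x,y,u)$ and four nodes as in Lemma \ref{local}(b). Let $h$ equal $x$ on $(-\eps,0)$, $y$ on $(0,\eps)$ and $u$ elsewhere. Replace the nodes by distinct increasing real points within $\eps$ of them. In doing so keep $0$ fixed, and use negative points for $0^-$ and positive points for $0^+$. Apply (\ref{gauge}) to $T^z$ and let $\eps\to0$. This gives (\ref{P}) for $F_z$, so Lemma \ref{local}(b) applies.
\end{proof}

The next lemma shows that double concavity can be read from the values near the maximum of each linear tilt of a function.

\begin{Lemma}\label{top}
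Let $f:V_\Gamma\to\R\cup\{-\infty\}$ have nonempty domain and let $\delta>0$. Suppose that for every linear function $\ell$ there is a doubly concave $G_\ell$ with
\[
f+\ell\ \le\ G_\ell\ \le\ \max\bigl(f+\ell,\ \sup(f+\ell)-\delta\bigr).
\]
Then $f$ is doubly concave.
\end{Lemma}

\begin{proof}
Since $f\le G_0$, the function $f$ has affine majorants. Let $\bar f$ be their infimum. Take $m$ in the convex hull of $\dom f$, so that $\bar f(m)$ is finite. Let $N(m)$ be the finite set of points $p=\lfloor m+\theta\one\rfloor$, $0\le\theta<1$. Let $\mu_p>0$ be the length of the interval of $\theta$ giving $p$. Then $\sum\mu_pp=m$.

Choose an affine $A\ge f$ with $A(m)<\bar f(m)+\frac\delta2\min\mu_p$, and put $f_1=f-A\le0$. By hypothesis there is a doubly concave $G$ with $f_1\le G\le\max(f_1,-\delta)$. Thus $G\le0$, and $G=f_1$ wherever $G>-\delta$. An affine majorant of $\hat G$ touching it at $m$ also majorizes $f_1$. Hence $\sum\mu_pG(p)=\hat G(m)\ge\bar f(m)-A(m)$, and so
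\begin{equation}\label{near}
G(p)=f_1(p)>-\delta/2\qquad(p\in N(m)).
\end{equation}
We use this for three choices of $m$.

(I) Let $m=(v+v')/2$ with $v,v'\in\dom f$. Then $N(m)=\{\lfloor m\rfloor,\lceil m\rceil\}$. Condition (L) for $f$ follows from $f_1\le G$, (L) for $G$, and (\ref{near}).

(II) By (L) we have ``$\ge$'' in (\ref{P}). To prove equality we may assume that the left side is finite. Let $m$ be the common midpoint. By Lemma \ref{local}(a), one pair on the right has the same $G$-sum as the left pair. This sum exceeds $-\delta$, so $G=f_1$ on both pairs. Hence $f$ satisfies (\ref{P}), and therefore the second condition of (D1).

(III) Let $v,v'\in\dom f$ and $\partial_av<\partial_av'$. Put $m=v+t(v'-v)$, with $t>0$ so small that $v\in N(m)$. For $p\in N(m)$, each jump of $p-v=\lfloor t(v'-v)+\theta\one\rfloor$ is zero or has the sign of the same jump of $v'-v$. Since $\sum\mu_pp=m$, some $p$ has $\partial_ap>\partial_av$. Condition (M) for $G$ and the pair $v,p$ gives a node $b$ with $\partial_bv>\partial_bv'$ and $G(v+\chi_{ab})>-\delta$. Then $v+\chi_{ab}\in\dom f$. This is the first condition of (D1), so $f$ satisfies (M).
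\end{proof}

We can now prove the first two parts of the theorem.

\begin{proof}[Proof of Theorem \ref{main}(i)]
On each slab $\gamma$ has an affine majorant, so the quadratic term makes the supremum a finite maximum. It is a convex function of the integrals of $h$ between consecutive points of $\Gamma$. Thus $T_\gamma$ is finite-phase.

Since $T_\gamma$ only sees $h$ on a bounded interval, we may take $h$ compactly supported and $a,d$ finite. In (\ref{H2}) we may replace $1$ by $\chi_{oo'}$, with $o$ far to the left and $o'$ far to the right. Enlarge $\Gamma$ to contain these points and the jumps of $h$. Extended by $-\infty$, the function $\gamma$ remains admissible. Put
\[
F(x,y,h)=\max_u\bigl(\gamma(x,y,u)-\tfrac12\|h-u\|^2\bigr).
\]
This equals $T_\gamma(h)-\frac12\|h\|^2$ when $x=h(0-)$ and $y=h(0+)$.

On a slab, $F$ is the convolution of $\gamma$ with the function equal to $-\frac12\|u\|^2$ for $x=y=0$ and to $-\infty$ otherwise. So it satisfies (M) by (D2). For (L), take maximizers $u,u'$ at $(x,y,h)$ and $(x',y',h')$. Use $\lfloor(u+u')/2\rfloor$ at the floor of the midpoint and $\lceil(u+u')/2\rceil$ at its ceiling. The sum of the $\gamma$-terms does not decrease, by (L) for $\gamma$. On each cell, the two new residuals have sum $(h-u)+(h'-u')$ and differ by at most one, so the sum of their squares does not increase. Hence $F$ is doubly concave on each slab. The six arguments in (\ref{H}) lie in one slab, so Lemma \ref{local}(a) and (\ref{gauge}) give (\ref{H}).

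For (\ref{H2}), put $v=h-\chi_{oo'}+\chi_{ad}$ and $v'=h+\chi_{bc}$, so that $v'-v=\chi_{oa}+\chi_{bc}+\chi_{do'}$. For $p\in\{o,b,d\}$ and $q\in\{a,c,o'\}$ let
\[
\Sigma=F(v)+F(v'),\qquad \Sigma_{pq}=F(v+\chi_{pq})+F(v'-\chi_{pq}).
\]
All these arguments lie in one slab, and (L) gives $\Sigma_{pq}\le\Sigma$. By the parallelogram law, (\ref{H2}) says that $\Sigma=\max(\Sigma_{bc},\Sigma_{dc},\Sigma_{ba})$. Suppose that all three terms are smaller than $\Sigma$. Then (M) at $b$ forces $\Sigma_{bo'}=\Sigma$. Likewise (M) at $c$, with $v$ and $v'$ interchanged, forces $\Sigma_{oc}=\Sigma$. But two applications of (L) give $\Sigma_{bo'}+\Sigma_{oc}\le\Sigma_{bc}+\Sigma_{oo'}<2\Sigma$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(ii)]
Let $\xi(h)$ list the integrals of $h$ between consecutive points of $\Gamma$, so that $\int uh=u\cdot\xi(h)$. Every value of $(x,y,\xi(h))$ is attained on $\mathcal H$. Hence $T_\gamma$ has the form (\ref{fp}) with $\Phi$ finite and convex, and so continuous.

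Fix a slab and a linear function $\ell=\alpha x+\beta y+u\cdot z$. By Lemma \ref{shift}, the function $G_\ell=\alpha x+\beta y+F_z$ is doubly concave on the slab. Moreover
\begin{equation}\label{Gl}
G_\ell(x,y,u)=\sup_{u'}\bigl((\gamma+\ell)(x,y,u')-\tfrac12\|u-u'\|^2\bigr).
\end{equation}
There is $\delta>0$, depending only on $\Gamma$, with $\frac12\|u-u'\|^2\ge\delta$ for $u\ne u'$. Lemma \ref{top} shows that $\gamma$ is doubly concave on the slab. Every $(x,y)$ occurs in $\dom\gamma$ because $T_\gamma$ is finite.

In (\ref{inv}), the inequality ``$\le$'' is immediate. Let $A$ be an affine majorant of $\gamma$ on a slab containing $(x,y,u)$, with gradient $-z$ in $u$. Choose $h$ with the given $x,y$ and with $\xi(h)=z+\xi(u)$. Replacing $\gamma$ by $A$ in (\ref{Tg}) and completing the square gives
\[
\tfrac12\|u\|^2+T_\gamma(h)-\int uh\le A(x,y,u).
\]
The infimum over $A$ gives (\ref{inv}). Taking a touching majorant also shows that every finite term of (\ref{Tg}) attains the maximum for some $h$.
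\end{proof}

\section{Completeness of the solutions}

In this section $T$ is an arbitrary finite-phase solution. The essential range of $w$ spans $\R^g$, so after a linear change of phases we may assume that it contains the unit vectors. Let
\[
\Lambda=\{\lambda\in\R^g:\ \lambda\cdot w\text{ is bounded and integer-valued}\}.
\]
Then $\Lambda$ is a subgroup of $\Z^g$. We identify $\lambda\in\Lambda$ with the function $u=\lambda\cdot w$, so that $u\cdot\xi(h)=\int uh$. At this stage $u$ is only known to be measurable.

\begin{Lemma}\label{convex}
After subtracting from $\Phi$ a linear function of $z$ that does not depend on $x,y$, we have
\begin{equation}\label{rep}
\Phi(x,y;z)=\max_{u\in\Lambda}\bigl(\gamma(x,y,u)+u\cdot z-\tfrac12\|u\|^2\bigr)
\end{equation}
for some $\gamma:\Z^2\times\Lambda\to\R\cup\{-\infty\}$. Each finite term attains the maximum for some $z$.
\end{Lemma}

\begin{proof}
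(I) \emph{Convexity in each coordinate.} Let $\varphi=\Phi(x,y;\cdot)$. Take real $a<b<c<d$ with $0\notin[a,b]\cup[c,d]$. Equation (\ref{H}) for the functions $T^z$ gives, for all $z$,
\[
\varphi(z+\xi(\chi_{ab})+\xi(\chi_{cd}))+\varphi(z)\ge\varphi(z+\xi(\chi_{ab}))+\varphi(z+\xi(\chi_{cd})).
\]
Every mollification $\tilde\varphi$ of $\varphi$ satisfies the same inequality. Shrinking the intervals to distinct nonzero Lebesgue points $s,t$ of $w$ gives $w(s)\cdot\tilde\varphi''w(t)\ge0$. We can let both $w(s)$ and $w(t)$ tend to the $i$-th unit vector. Hence $\varphi$ is convex in each coordinate. In particular it is locally Lipschitz and differentiable almost everywhere.

(II) \emph{Integrality of the gradient.} Put $H_a=\chi_{a,\infty}$ and, for fixed $h$ and $z$,
\[
K(a,b)=T^z(h+H_a+H_b)+\tfrac12|a-b|.
\]
Equation (\ref{H}) implies that for any four distinct real points, in any order, two of the three sums
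\begin{equation}\label{three}
K(a,c)+K(b,d),\qquad K(a,d)+K(b,c),\qquad K(a,b)+K(c,d)
\end{equation}
are equal. Fix $c<d$ and a Lebesgue point $t\notin\{c,d,0\}$ of $w$. For almost every $z$, the function $\Phi$ is differentiable at the arguments used in $K(t,c)$, $K(t,d)$ and $K(t,t)$. Let $\sigma_c,\sigma_d,\sigma_t$ be the values of $\nabla\Phi\cdot w(t)$ there. Put $\rho_c=-\sigma_c+\frac12\operatorname{sgn}(t-c)$, and define $\rho_d$ in the same way.

Take $a=t+\alpha\eps$ and $b=t+\beta\eps$ with $\alpha<\beta$. The right derivatives of the sums (\ref{three}) at $\eps=0$ are
\[
\rho_c\alpha+\rho_d\beta,\qquad\rho_d\alpha+\rho_c\beta,\qquad-(\sigma_t+\tfrac12)\alpha-(\sigma_t-\tfrac12)\beta .
\]
Two of the sums agree along a sequence $\eps\to+0$, so two of these linear forms agree at $(\alpha,\beta)$. This holds on a half-plane, so two of the forms are identical. Therefore $\rho_c-\rho_d\in\{0,\pm1\}$, and $\sigma_c-\sigma_d\in\{0,\pm1,\pm2\}$. After a translation of $z$, Fubini's theorem gives
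\[
\nabla\Phi(x',y';z+\xi(\chi_{cd}))-\nabla\Phi(x,y;z)\in\Lambda\quad\text{for almost every }z.
\]
Here $(x,y)$ is arbitrary, $x'=x+\chi_{cd}(0-)$ and $y'=y+\chi_{cd}(0+)$.

By Lemma \ref{shift}, the class of $\nabla\Phi(x,y;z)$ modulo $\Lambda$ is thus almost everywhere invariant under a dense group of translations. It is therefore almost everywhere constant. The choices $d=0$ and $c=0$ show that the constant is independent of $x$ and $y$. After subtracting a linear function, $\nabla\Phi\in\Lambda\subset\Z^g$ almost everywhere.

(III) \emph{Convexity.} Suppose that $\varphi$ exceeds its chord somewhere on a segment. Take affine coordinates $(t,z')$ in which the segment is $0\le t\le1$, $z'=0$. Let $A$ be an affine function equal to $\varphi$ at both ends, and put $\psi=A+\eps t(1-t)+L|z'|^2$. For small $\eps>0$ and large $L$, the maximum of $\varphi-\psi$ on the cylinder $0\le t\le1$, $|z'|\le1$ is attained at an interior point $z_0$.

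Return to the original coordinates. Along each of them $\varphi$ is convex and is touched from above at $z_0$ by a smooth function. So its partial derivatives exist at $z_0$. Near $z_0$, each partial derivative lies between the backward and forward difference quotients with a fixed small step. These quotients are continuous in $z$, so the partial derivative varies by less than $1$ near $z_0$. Being an integer almost everywhere, it is constant there. Thus $\varphi$ is affine near $z_0$, and $\varphi-\psi$ is strictly convex in $t$. This contradicts the choice of $z_0$.

So $\varphi$ is convex, and outside a null set its gradient takes locally finitely many values, all in $\Lambda$. It is the maximum of the corresponding tangent planes, which is (\ref{rep}).
\end{proof}

It remains to find the dispersion relation, that is, the shape of the functions $u$.

\begin{Lemma}\label{step}
If $(x,y,u)$ and $(x',y',u')$ lie in $\dom\gamma$, then $u-u'\in\mathcal H$.
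\end{Lemma}

\begin{proof}
Consecutive slabs share points of $\dom\gamma$, so we may work in one slab. For a linear function $\ell=\alpha x+\beta y+u\cdot z$, let $M(\ell)$ be the supremum of $\gamma+\ell$ on the slab. Put $G_\ell=\alpha x+\beta y+F_z$. Formula (\ref{Gl}) holds, with $u'$ running over $\Lambda$. There are disjoint sets $E_1,\dots,E_r$ of finite positive measure such that each element of $\Lambda$ is an integer combination of their indicators: take the joint level sets of a basis, omitting the set where all its members vanish.

(I) \emph{Each $v\in\dom\gamma$ maximizes $\gamma+\ell$ for some $\ell$.} Approximate the $E_i$ in measure by disjoint finite unions of intervals. By Lemma \ref{shift} and continuity, $F_z$ satisfies (L) on our slab in the lattice $\Z^{2+r}$ formed by $x$, $y$ and the values on the $E_i$. We have $F_z\ge\gamma+u\cdot z$ on $\Z^2\times\Lambda$. By the last statement of Lemma \ref{convex}, we can choose $z$ so that equality holds at $v$. An affine majorant of $F_z$ touching it at $v$ then gives $\ell$.

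(II) \emph{There is $\eps>0$ such that $u-u'\in\mathcal H$ whenever $M(\ell)<\infty$ and $\gamma+\ell>M(\ell)-\eps$ at both $(x,y,u)$ and $(x',y',u')$.} The set $\mathcal I=\{\chi_{ab}:a,b\in\R\}$ is closed in $L^2$. An element of $\Lambda$ at squared distance less than $\min|E_i|$ from $\mathcal I$ takes only the values $0,\pm1$, and there are finitely many such elements. So there is $\rho>0$ such that every element of $\Lambda$ within distance $\rho$ of $\mathcal I$ belongs to $\mathcal I$. Put $\eps=\rho^2/8$.

Approximate $u$ and $u'$ by step functions, to within $\rho/2$ and so closely that the resulting points $p,p'$ of some $V_\Gamma$ satisfy $G_\ell>M(\ell)-\eps$. If $p\ne p'$, condition (M) lets us move one of them by some $\chi_{ab}$ without lowering $G_\ell$, while $\sum_a|\partial_a(p-p')|$ decreases. Repeating this, we join $p$ to $p'$ by a chain of such moves along which $G_\ell>M(\ell)-\eps$.

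By (\ref{Gl}), the function part of each point of the chain is within $\sqrt{2\eps}=\rho/2$ of an element of $\Lambda$. This gives a chain in $\Lambda$ from $u$ to $u'$ whose steps are within $\rho$ of $\mathcal I$. The steps therefore lie in $\mathcal I$, and $u-u'\in\mathcal H$.

(III) Given two points of $\dom\gamma$ in the slab, take $\ell_0,\ell_1$ for them from (I), and put $\ell_t=(1-t)\ell_0+t\ell_1$. The function $M(\ell_t)$ is finite, convex and lower semicontinuous on $[0,1]$, hence continuous. By (II), all points with $\gamma+\ell_t>M(\ell_t)-\eps$ have the same $u$ modulo $\mathcal H$. Such a point keeps this property for nearby $t$. So the class is locally constant in $t$, and is the same at $t=0$ and $t=1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(iii)]
Choose $u_0$ occurring in $\dom\gamma$ and subtract $\int u_0h$ from $T$. Then (\ref{rep}) holds with a new $\gamma$, in which $u=0$ occurs and every $u$ that occurs lies in $\Lambda\cap\mathcal H$. This group is finitely generated. Its elements are integrable step functions, so they have compact support and their jumps lie in one finite set $\Gamma\ni0$. Hence the original $T$ equals $\int w_0h+T_\gamma$. By part (ii), $\gamma$ is admissible.
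\end{proof}

\section{Vertex operators and background solutions}

We call $\phi:\Z\to\R\cup\{-\infty\}$ concave if its domain is a nonempty interval on which its increments do not increase.

\begin{Lemma}\label{bridge}
If $f$ is doubly concave and $\phi$ is concave, then $f'(v)=\sup_\nu(\phi(\nu)+f(v-\nu\one))$ is doubly concave, provided it is never $+\infty$.
\end{Lemma}

\begin{proof}
The vector $\one$ jumps only at the extreme nodes. So $\nu\one\mapsto\phi(\nu)$ satisfies (M), and so does $f'$ by (D2). For (L), write $v=p+\nu\one$ and $v'=p'+\nu'\one$, and put $m=(p+p')/2$. If $\nu+\nu'=2j$, the floor and ceiling of $(v+v')/2$ are $\lfloor m\rfloor+j\one$ and $\lceil m\rceil+j\one$. If $\nu+\nu'=2j+1$, they are $\lceil m\rceil+j\one$ and $\lfloor m\rfloor+(j+1)\one$. In both cases (L) for $f$ and the concavity of $\phi$ give the inequality.
\end{proof}

\begin{Thm}\label{vertex}
Let $\gamma$ be admissible, let $\Gamma\subset[-P,Q]$, and let $\phi$ be concave. Then
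\[
T'(h)=\sup_{\nu\in\Z}\Bigl(\phi(\nu)-\frac{P+Q}2\nu^2+\nu\int_{-P}^Qh+T_\gamma(h-\nu)\Bigr)
\]
solves (\ref{H}) and (\ref{H2}) whenever it is finite, in particular if $\dom\phi$ is bounded.
\end{Thm}

\begin{proof}
Add $-P$ and $Q$ to $\Gamma$. Expanding $\|u+\nu\chi_{-P,Q}\|^2$ shows that $T'=T_{\gamma'}$ with $\gamma'(v)=\sup_\nu(\phi(\nu)+\gamma(v-\nu\one))$. Translation by $\one$ preserves slabs, so $\gamma'$ is admissible by Lemma \ref{bridge}.
\end{proof}

For $\dom\phi=\{0,1\}$ this is the recursion (\ref{rec}). It can therefore be started from any $T_\gamma$, including the resonant and quasi-periodic solutions of the next section.

Nakata's backgrounds are the case $\Gamma=\{0\}$, where $T_\gamma=\gamma(x,y)$. The instances of (\ref{P}) in Lemma \ref{local}(b) that are not identities have nodes $(0^-,0^-,0,0^+)$, $(0^-,0,0^+,0^+)$ and $(0^-,0^-,0^+,0^+)$. The first two say that
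\begin{equation}\label{bg}
\gamma(x+1,y+1)-\gamma(x,y)\ \text{ does not increase with $x$ or with $y$},
\end{equation}
and they imply the third. These are the background inequalities of \cite{N13} with $p=q=0$, and Theorem \ref{main}(ii) shows that they are also necessary.

Positive $p,q$ are allowed in \cite{N13} when only parameters $S>p$ and $R>q$ are used. Then $h$ is constant on $(-p,0)$ and on $(0,q)$. Delete these two intervals and subtract $\frac12(px^2+qy^2)$ from $T$. By (\ref{gauge}) this reduces that case to $p=q=0$. Thus Theorem \ref{main} covers all the solutions constructed in \cite{N13}.

\section{Soliton solutions}

We now take $\gamma(x,y,u)=\gamma_0(u)$. Conditions (M) and (L) make sense for $\gamma_0$ with the points of $\Gamma$ as the only nodes, and Lemmas \ref{local}(a) and \ref{bridge} hold with the same proofs.

Here $\gamma$ is admissible exactly when $\gamma_0$ is doubly concave. Indeed, $\gamma_0$ is the restriction of $\gamma$ to $\partial_{0^-}v=\partial_0v=0$, and this restriction inherits (M) and (L). Conversely, on a slab $\gamma$ is the convolution of that restriction with the function equal to $0$ on the points of the slab with $u=0$, and to $-\infty$ elsewhere. This gives (M), and (L) is clear.

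A simple example is $\gamma_0(u)=\sum_{a\in\Gamma}\phi_a(\partial_au)$, with concave $\phi_a$ and nonempty domain. Condition (M) holds by concavity. So does (L), because the jumps of the floor and of the ceiling differ by at most one. Quadratic $\phi_a$ give tropical theta functions. Domains with one or two points give resonant solutions like those of \cite{MB}, for instance
\[
\max\Bigl(0,\ C_1+\int_{-P}^{Q_1}h,\ C_2+\int_{-P}^{Q_2}h\Bigr).
\]

We say that the intervals $(a,c)$ and $(b,d)$ \emph{cross} if $a<b<c<d$.

\begin{Thm}\label{cross}
Let $J_1,\dots,J_N$ be nonempty bounded open intervals and let $C_1,\dots,C_N\in\R$. The function
\[
T(h)=\max_{\mu\in\{0,1\}^N}\Bigl(\sum_i\mu_i\Bigl(C_i+\int_{J_i}h\Bigr)-\sum_{i<j}\mu_i\mu_j|J_i\cap J_j|\Bigr)
\]
solves (\ref{H}) if and only if no two of the intervals cross.
\end{Thm}

For $J_i=(-P_i,Q_i)$, the phase shifts are $\min(P_i,P_j)+\min(Q_i,Q_j)$, and the condition says that the $P_i$ and $Q_i$ can be ordered simultaneously. So the ordering assumed in \cite{N10,N13} is necessary for this formula, whatever the constants $C_i$.

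\begin{proof}
We have $T=T_\gamma$, where $\gamma_0$ is the convolution of $N$ functions with domains $\{0,\chi_{J_i}\}$ and values $0$ and $C_i+\frac12|J_i|$. It satisfies (M) by (D2).

If no two intervals cross, (L) follows by induction on $N$. When one interval contains all the others, use Lemma \ref{bridge} on that interval. Otherwise the maximal intervals are disjoint, and $\gamma_0$ is a sum of functions of disjoint sets of entries, each satisfying (L).

Suppose that $J_1=(a,c)$ and $J_2=(b,d)$ cross. Choose $\Pi:\Gamma\to\R$ with $\Pi(a)=\Pi(c)$, $\Pi(b)=\Pi(d)$ and no other coincidences. The maximizers of $\sum_s\Pi(s)\partial_su$ on $\dom\gamma_0$ all have the form $u_0+m_1\chi_{ac}+m_2\chi_{bd}$, and they include $u_0+\chi_{ac}$ and $u_0+\chi_{bd}$. Condition (L) would put $u_0+\chi_{bc}$ and $u_0+\chi_{ad}$ in the domain. Having the same sum, they would also be maximizers, but they are not of that form. So (L) fails, and $T$ is not a solution by Theorem \ref{main}(ii).
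\end{proof}

For compactly supported $h$, equation (\ref{dKP}) has the Casoratian solutions \cite{OHTI}
\begin{equation}\label{cas}
\tau(h)=\sum_{|I|=N}\Delta_I(A)\prod_{\substack{i,j\in I\\ i<j}}(\kappa_j-\kappa_i)\prod_{i\in I}\prod_s(\kappa_i+\alpha_s)^{\partial_sh},
\end{equation}
where the $\Delta_I(A)$ are the maximal minors of an $N\times M$ matrix $A$. We call $\tau$ totally nonnegative if $0<\kappa_1<\dots<\kappa_M$ and all $\Delta_I(A)\ge0$. Finite ultradiscrete limits of such functions solve (\ref{H}), because no cancellation occurs in (\ref{dKP}). The converse also holds.

\begin{Thm}\label{lift}
Let $T$ be a solution of (\ref{H}) that is the maximum of finitely many functions $C_i+\int w_ih$, with $w_i\in L^1(\R)$. Then, up to an affine function of $h$, we have $T(h)=\lim_{\eps\to+0}\eps\log\tau_\eps(h)$ for all compactly supported $h$, where the $\tau_\eps$ are totally nonnegative Casoratians.
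\end{Thm}

\begin{proof}
The construction of section 3 gives a $\gamma=\gamma_0(u)$ with finitely many $u$ in its domain. Let $m_a$ be the largest value of $\partial_au$ on $\dom\gamma_0$. Put $N=\sum m_a$ and $u_*=\sum m_aH_a$. If $N=0$, then $T$ is affine. Otherwise list the points of $\Gamma$ as $s_1\le\dots\le s_M$, each repeated $N$ times. For an $N$-element set $I\subset\{1,\dots,M\}$ put
\[
u_I=u_*-\sum_{i\in I}H_{s_i},\qquad\pi_I=\gamma_0(u_I).
\]
Every element of $\dom\gamma_0$ is some $u_I$.

The sets with $\pi_I>-\infty$ are the bases of a matroid. To see this, take two of them and $i\in I\setminus I'$. If some $j\in I'\setminus I$ has $s_j=s_i$, exchange $i$ for $j$. If not, (M) at the node $s_i$ supplies a suitable $j$. Moreover, Lemma \ref{local}(a) gives
\[
\pi_{Kik}+\pi_{Kjl}=\max(\pi_{Kij}+\pi_{Kkl},\ \pi_{Kil}+\pi_{Kjk})
\]
for $|K|=N-2$ and $i<j<k<l$ outside $K$.

A vector with matroid support that satisfies these relations lies in the tropicalization of a cell of the totally nonnegative Grassmannian. This is due to Arkani-Hamed, Lam and Spradlin \cite[Theorem 9.2]{ALS}; see also \cite{ARW} for the support and \cite{SW} for the case where all $\pi_I$ are finite. Each cell has a subtraction-free parametrization \cite{Post}. Substituting suitable exponentials for its parameters gives matrices $A_\eps$ with $\Delta_I(A_\eps)\ge0$ and $\eps\log\Delta_I(A_\eps)\to\pi_I$.

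Take $\kappa_i=i\cdot e^{s_i/\eps}$ for $i=1,\dots,M$. Since $\sum_s\partial_sh\,\max(s_i,s)=-\int H_{s_i}h$, the $I$-th term of (\ref{cas}) has the ultradiscrete limit
\[
\pi_I+\sum_{i,j\in I,\ i<j}s_j+\int(u_I-u_*)h .
\]
Expanding the square on $(-\infty,s_M)$ shows that $-\frac12\|u_I\|^2$ equals the middle sum plus $\sum_{i\in I}\beta_i$ plus a constant, for some numbers $\beta_i$. Multiply the $i$-th column of $A_\eps$ by $e^{\beta_i/\eps}$. Then $\eps\log\tau_\eps$ tends to $T_\gamma-\int u_*h$ plus a constant.
\end{proof}

\section{Application: Box and Ball systems with Carrier}

We impose the reduction that identifies the two types of variables,
\begin{equation}\label{red}
T(h+\chi_{-S,0})=T(h+\chi_{0,S})\qquad(h\in\mathcal H,\ 0<S\le\infty).
\end{equation}
Given positive carrier capacities $A^t$ and box capacities $B_j$, let $h^{t+1}_j=h^t_j+\chi_{0,A^t}$ and $h^t_{j+1}=h^t_j-\chi_{0,B_j}$. Put $F^t_j=T(h^t_j)$ and $G^t_j=T(h^t_j+\chi_{0,\infty})$. Equation (\ref{H}) at $h^t_{j+1}$, with the points $(-B_j,0,A^t,\infty)$ and $(-A^t,0,B_j,\infty)$, gives
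\begin{align*}
F^{t+1}_{j+1}+G^t_j&=\max(F^t_{j+1}+G^{t+1}_j-A^t,\ F^{t+1}_j+G^t_{j+1}),\\
F^t_j+G^{t+1}_{j+1}&=\max(F^t_{j+1}+G^{t+1}_j-B_j,\ F^{t+1}_j+G^t_{j+1}).
\end{align*}
These are the bilinear equations of the BBSC in \cite{N13}.

\begin{Thm}\label{bbsc}
The finite-phase solutions of (\ref{H}) and (\ref{red}) are exactly the real-valued functions
\begin{multline*}
T(h)=\int w_0h+\max_{\nu\in\Z^N}\Bigl(T^0\bigl(x+y-2\textstyle\sum_i\nu_i\bigr)\\
+\sum_i\Bigl(\phi_i(\nu_i)+\nu_i\int_{-P_i}^{P_i}h\Bigr)-\sum_{i,j}\nu_i\nu_j\min(P_i,P_j)\Bigr).
\end{multline*}
Here $w_0\in L^1(\R)$ is even, $0<P_1<\dots<P_N$, the $\phi_i$ are concave, and $T^0(x+y)$ is doubly concave on every slab of $V_{\{0\}}$.
\end{Thm}

\begin{proof}
Such a function satisfies (\ref{red}). It solves (\ref{H}) by $N$ applications of Lemma \ref{bridge} on each slab, followed by Theorem \ref{main}(i).

Conversely, write $T=\int w_0h+T_\gamma$, with $u=0$ occurring in $\dom\gamma$. By (\ref{red}), $T$ is invariant under adding any odd $h_0\in\mathcal H$. Each finite term of (\ref{Tg}) attains the maximum at some $h$. If $h_0$ is odd and vanishes near $0$, then at this $h$
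\[
T(h)=T(h\pm h_0)\ge T(h)\pm\int(w_0+u)h_0 .
\]
So $w_0+u$ is even. Hence $w_0$ is even, and every $u$ that occurs has the form $\sum\nu_i\chi_i$ with $\chi_i=\chi_{-P_i,P_i}$. As coordinates we use the $\nu_i$, $\bar x=x-\sum\nu_i$ and $\bar y=y-\sum\nu_i$.

Let $v,v'\in\dom\gamma$ lie in one slab and have $\nu_i<\nu_i'$. In (M) at the node $-P_i$, evenness forces $b=P_i$. Thus
\[
\gamma(v+\chi_i)+\gamma(v'-\chi_i)\ge\gamma(v)+\gamma(v').
\]
This shows first that the domain in the slab is the product of an interval of values of $\nu_i$ with a set in the other coordinates. It then shows that $\gamma(v+\chi_i)-\gamma(v)$ depends only on $\nu_i$ and does not increase with it. Since consecutive slabs share points of the domain, $\gamma=\sum\phi_i(\nu_i)+\gamma^0(\bar x,\bar y)$ with concave $\phi_i$. Fixing $\nu$ shows that $\gamma^0$ is doubly concave on slabs. By (\ref{inv}) and (\ref{red}) it depends only on $\bar x+\bar y$. Finally, $\frac12\|u\|^2=\sum_{i,j}\nu_i\nu_j\min(P_i,P_j)$.
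\end{proof}

If $T^0$ is real-valued with second differences $U_j$, then by (\ref{bg}) its condition is $U_j+U_{j+1}\le0$. With $\dom\phi_i=\{0,1\}$ we obtain the solitons on a background of \cite{N13}. Quadratic $\phi_i$ give solutions of the type found in \cite{Nquad} for the ultradiscrete KdV equation.

\section{Concluding Remarks}

We have classified the finite-phase solutions of the ultradiscrete KP hierarchy. As in Mulase's theorem, finite dimensionality alone produces the spectral data. Here these consist of a finite set $\Gamma$ and a concave solution $\gamma$ of the parameter-free equations (\ref{P}).

The construction in Theorem \ref{main}(i) gives solutions for any finite selection of variables, autonomous or not. The converse uses all the equations (\ref{H}), for all values of the lattice parameters. Some such requirement is needed, since with finitely many variables every function is trivially finite-phase. In particular, Theorem \ref{bbsc} concerns solutions defined for all capacities at once, and does not describe every state of one fixed automaton.

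We have not treated infinitely many phases. Our proof uses finite dimensionality both for the discreteness of $\Lambda$ and for the convexity of $\Phi$, and we do not know how far (\ref{Tg}) extends without it.

\end{document}
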